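\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Heat Kernel and Non-negative Solutions on Infinite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Wojciechowski's valence criterion for the uniqueness of bounded solutions of the heat equation on a graph gives the uniqueness of all non-negative solutions, whatever their growth. This follows from a weaker valence condition which is sufficient on every graph and is necessary and sufficient on every tree. We also determine exactly how negative a solution may be allowed to become under a given bound on the valence. Finally, we prove that non-negative solutions are unique whenever $\sum r^2/|B_r|=\infty$, and that this volume condition is optimal.
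\end{abstract}

\maketitle

\section{Introduction}
This paper concerns uniqueness for the heat equation on an infinite, connected, locally finite graph. Let $m(x)$ be the valence of a vertex $x$ and $M(r)$ the largest valence on the sphere of radius $r$ about a fixed vertex. The main theorem of \cite{Woj09} says that if $\sum 1/M(r)=\infty$ then the graph is stochastically complete, which means that \emph{bounded} solutions are determined by their initial values. The hypothesis has since been weakened or replaced in several ways. It is enough to count the edges leading outward \cite{Woj11, Hua11}, or to assume that $\sum 1/m$ diverges along each ray \cite{BKSW26}. It is also enough that the balls satisfy $|B_r|\le Cr^3$ \cite{GHM12}, or that a volume or capacity test holds in an intrinsic metric \cite{Fol14, HKS20, GHHS26}. Unbounded solutions are treated, under growth restrictions, in \cite{Hua12, HKS20, HH20, BMP25}.

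We ask when all \emph{non-negative} solutions are determined by their initial values, with no growth restriction. On the real line this is a theorem of Widder \cite{Wid44}, and we call it the Widder property; for manifolds see \cite{IM01, Mur11}. It is strictly stronger than stochastic completeness. We will see that it follows neither from the criterion on outward edges, nor from the intrinsic volume test, nor even from recurrence. In the second section we develop our main tool: when the property fails, the heat kernel and a solution with zero initial values combine to give a flow to infinity which is controlled by a summable function.

In the third section we show that $\sum 1/M(r)=\infty$ does imply the Widder property. More precisely, we define a weight $\omega\ge 1/(m+1)$ by an explicit formula in the valences, and prove that the property holds if $\sum\omega$ diverges along every ray (Theorem \ref{general}). For trees, with no assumption of symmetry, this condition is also necessary (Theorem \ref{trees}). We then relax non-negativity to a lower bound $-CH(r)$ and find, for any bounds $M_r\geq 3$ on the valence, exactly which sequences $H\ge1$ are admissible (Theorem \ref{lower}). For $H=1$ the condition reduces to that of \cite{Woj09}.

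In the last section we drop all assumptions on the valence. We prove that the Widder property holds if $\sum r^2/|B_r|=\infty$ (Theorem \ref{volume}). This weakens the hypothesis of the cubic growth theorem of \cite{GHM12} and removes the boundedness of the solutions from its conclusion. If $B_r$ spans $O(r^2|B_r|)$ edges, then $\sum (r/|B_r|)^{1/2}=\infty$ suffices. Each of these conditions is optimal for every non-decreasing bound on the volume (Proposition \ref{optimal}).

\section{The Heat Kernel}
\subsection{Preliminaries}
We use the notation of \cite{Woj09}. Throughout, $G$ is an infinite, connected, locally finite simple graph with vertex set $V$, and
\[ \Delta f(x)=\sum_{y\sim x}\big(f(x)-f(y)\big)=m(x)f(x)-\widehat f(x), \qquad \widehat f(x)=\sum_{y\sim x}f(y). \]
We fix a vertex $x_0$, put $r(x)=d(x,x_0)$, and write $S_r$ and $B_r$ for the spheres and balls about $x_0$. The difference of $f$ along an edge is $df$, and $\|df\|^2$ is the sum of $(df)^2$ over the edges. A \emph{ray} is an infinite path $z_0\sim z_1\sim\cdots$ of distinct vertices. We write $s_+=\max\{s,0\}$, and $C$ stands for a constant which may change from line to line.

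A \emph{solution} is a function $u(x,t)=u_t(x)$ on $V\times[0,T)$, for some $0<T\le\infty$, which is differentiable in $t$ and satisfies $\Delta u+\partial_tu=0$. We need two facts from \cite[Section 2]{Woj09}. The first is the maximum principle. If $D$ is finite, $\Delta w+\partial_t w\ge0$ on $D$, $w\ge0$ on $D$ at time $0$, and $w\geq0$ at all times at the neighbors of $D$ outside $D$, then $w\ge0$ on $D$.

The second is the construction of the heat kernel $p_t(x,y)$. It is the increasing limit of the kernels $p^n_t(x,y)$ which solve the heat equation in $B_n$ and vanish outside $B_n$. It is positive for $t>0$, solves the heat equation in each variable, and the operators $P_tf(x)=\sum_yp_t(x,y)f(y)$ form a semigroup. The graph is \emph{stochastically complete} if $P_t\mathbf 1=\mathbf 1$.

\subsection{Non-negative Solutions}
\begin{definition}
$G$ has the \emph{Widder property} if every non-negative solution, on any interval $[0,T)$, satisfies $u_t=P_tu_0$.
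\end{definition}

Taking $u=\mathbf 1$ shows that such a graph is stochastically complete. Hence $u_t=P_tu_0$ holds on it for every solution which is bounded below. Moreover, $p_t$ is its only non-negative fundamental solution.

On any graph, if $u$ is a non-negative solution, the maximum principle on $B_n$ and passage to the limit give
\begin{equation}\label{minimal}
P_su_t\le u_{s+t}\qquad (s+t<T).
\end{equation}
In particular $P_tu_0$ is finite, and it is a solution by monotone convergence in the integrated equation. Considering $u_t-P_tu_0$, we see that the Widder property fails if and only if there is a non-zero, non-negative solution with $u_0=0$. The next lemma produces such solutions. For $h=\mathbf 1$ it is the usual test for stochastic incompleteness.

\begin{lemma}\label{nonunique}
Suppose that $0\le v\le Ch$, $v\neq0$, $\Delta v+2v\le0$ and $\Delta h+h\ge0$, where $C>0$. Then $G$ does not have the Widder property.
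\end{lemma}
\begin{proof}
We may assume $C=1$. Let $u^n$ solve the heat equation on $B_n\times[0,\infty)$, vanish on $B_n$ at time $0$, and equal $e^{2t}v$ outside $B_n$. By the maximum principle,
\[ (e^{2t}v-e^th)_+\le u^n\le e^{2t}h. \]
The equation then bounds $\partial_tu^n$ locally, uniformly in large $n$. By the Arzel\`a--Ascoli theorem a subsequence converges to a non-negative solution with zero initial values. The lower bound shows that it is non-zero for large $t$.
\end{proof}

The following lemma goes in the opposite direction and underlies all of our uniqueness results.

\begin{lemma}\label{flow}
Suppose that $G$ does not have the Widder property. Then there are positive functions $g$ and $h$ on $V$ such that
\[ Q=1+\frac{|\Delta g|}{g}+\frac{|\Delta h|}{h},\qquad \sigma=\frac12\log\frac hg,\qquad \theta(x,y)=g(x)h(y)-g(y)h(x) \]
have the following properties:
\begin{enumerate}
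\item[1)] $\sum_V Q^2gh<\infty$.
\item[2)] The function $\operatorname{div}\theta(x)=\sum_{y\sim x}\theta(x,y)$ is absolutely summable, with sum $2$.
\item[3)] There is a constant $C_0$ such that, for every $s\in\mathbf R$, the sum of the positive numbers $\theta(x,y)$ over the edges with $\sigma(x)<s\le\sigma(y)$ is at most $C_0$.
\end{enumerate}
\end{lemma}

\begin{remark}
When $h=\mathbf 1$ and $g$ is a resolvent kernel, $\theta$ is the current used in \cite{GHHS26} to study stochastic completeness. Our solution may exist only for a finite time, so its Laplace transform is not available. This accounts for the unbounded function $Q$.
\end{remark}

\begin{proof}
Let $u$ be a non-zero, non-negative solution with $u_0=0$. Move the origin of time to $\inf\{t\mid u_t\ne0\}$. Then $u_0=0$ still holds, and $u_t>0$ for all $t>0$ by (\ref{minimal}). Choose $t_0>0$ with $2t_0<T$, let $\chi(t)=(t_0-t)_+^2$, and define
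\[ g=\int_0^{t_0}\chi(s)p_s(x_0,\cdot)\,ds,\qquad h=\int_0^{t_0}\chi(t)u_t\,dt. \]
Let $\bar g$ and $\bar h$ be the same integrals without the factor $\chi$. Integration by parts gives
\begin{equation}\label{parts}
\Delta g=\chi(0)\delta_{x_0}+\int_0^{t_0}\chi'(s)p_s(x_0,\cdot)\,ds,\qquad \Delta h=\int_0^{t_0}\chi'(t)u_t\,dt.
\end{equation}
Since $(\chi')^2=4\chi$, the Cauchy--Schwarz inequality yields $(\Delta h)^2\le4h\bar h$ and, away from $x_0$, $(\Delta g)^2\le4g\bar g$. Thus $Q^2gh\le C\bar g\bar h$ away from $x_0$. By (\ref{minimal}),
\[ \sum_V\bar g\bar h=\int_0^{t_0}\!\!\int_0^{t_0}P_su_t(x_0)\,ds\,dt\le\int_0^{t_0}\!\!\int_0^{t_0}u_{s+t}(x_0)\,ds\,dt<\infty. \]
This proves 1).

We have $\operatorname{div}\theta=h\Delta g-g\Delta h$, which is absolutely summable by 1). For $0\le s\le\zeta<2t_0$ put $k_\zeta(s)=\chi(s)\chi(\zeta-s)$ and $f_\zeta(s)=P_su_{\zeta-s}(x_0)$. Using (\ref{parts}), Fubini's theorem and the substitution $\zeta=s+t$, we get
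\[ \sum_V\operatorname{div}\theta=\int_0^{2t_0}\Big(k_\zeta(0)f_\zeta(0)+\int_0^\zeta k_\zeta'(s)f_\zeta(s)\,ds\Big)d\zeta. \]
The function $f_\zeta$ is non-negative, and it is non-increasing by (\ref{minimal}) and the semigroup property. For $0<\ell<f_\zeta(0)$ the set $\{f_\zeta>\ell\}$ is therefore an interval with endpoints $0$ and $s(\ell)$, say. The expression in parentheses equals
\[ \int_0^{f_\zeta(0)}k_\zeta(s(\ell))\,d\ell. \]
This is always non-negative. It is positive for $0<\zeta<t_0$, since then $k_\zeta>0$ on $[0,\zeta]$ and $f_\zeta(0)=u_\zeta(x_0)>0$. Multiplying $u$ by a constant gives 2).

For 3), define $g_n$ as $g$ with $p^n$ in place of $p$. Then $g_n\uparrow g$, and $\Delta g_n\le\chi(0)\delta_{x_0}$ on $B_n$. The set $D_n=\{g_n>e^{-2s}h\}$ lies in $B_n$, so
\[ \sum_{\substack{x\in D_n,\ y\notin D_n\\ x\sim y}}\big(g_n(x)h(y)-g_n(y)h(x)\big)=\sum_{D_n}(h\Delta g_n-g_n\Delta h)\le\chi(0)h(x_0)+\sum_VQgh. \]
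All terms on the left are positive, and each edge with $\sigma(x)<s\le\sigma(y)$ occurs there for all large $n$. Fatou's lemma completes the proof.
\end{proof}

\section{Valence}
\subsection{General Graphs}
Summing over all walks which start at $x$, with repeated vertices allowed, we let
\[ a(x)=\sum_{k=0}^\infty\ \sum_{x=y_0\sim y_1\sim\dots\sim y_k}\ \prod_{i=0}^k\frac1{(m(y_i)+1)^2},\qquad \omega(x)=(m(x)+1)a(x). \]
The partial sums of $a$ are obtained from $0$ by iterating $f\mapsto(1+\widehat f\,)/(m+1)^2$. This map takes a function $f\le1$ to one which is at most $1/(m+1)$. Therefore
\begin{equation}\label{omega}
(m+1)^2a=1+\widehat a,\qquad a\le\frac1{m+1},\qquad \frac1{m+1}\le\omega=\frac{1+\widehat a}{m+1}\le1.
\end{equation}

\begin{theorem}\label{general}
If $\sum_n\omega(z_n)=\infty$ for every ray $(z_n)$ in $G$, then $G$ has the Widder property.
\end{theorem}

\begin{remark}
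By (\ref{omega}) the hypothesis holds if $\sum1/m(z_n)=\infty$ for every ray. For bounded solutions that condition is implicit in \cite{Woj09} and explicit in \cite{BKSW26}. Our hypothesis is weaker. For instance, $\omega$ is bounded below at the vertices for which a fixed proportion of the neighbors have bounded valence, however large their own valence is.
\end{remark}

\begin{proof}
Suppose that the property fails, and take $g,h,Q,\theta$ from Lemma \ref{flow}. Let $w=gh$ and $\Theta(x)=\sum_{y\sim x}\theta(x,y)_+$. We first show that
\begin{equation}\label{outflow}
\sum_V\omega\Theta\le8\sum_VQ^2w<\infty.
\end{equation}
We have $|\widehat g-(m+1)g|\le Qg$, and likewise for $h$. For $y\sim x$ we also have $\widehat h(x)\ge h(y)$. Hence
\[ (m(x)+1)\theta(x,y)\le\big(\widehat g(x)-g(y)\big)h(y)+Q(x)\big(g(x)h(y)+g(y)h(x)\big). \]
The right side is non-negative. Summing over $y$ and writing $Lf=(m+1)^2f-\widehat f$, we obtain
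\begin{align*}
(m+1)\Theta&\le\widehat g\,\widehat h-\widehat w+Q(g\widehat h+h\widehat g)\\
&\le(m+1+Q)^2w-\widehat w+2Q(m+1+Q)w\ \le\ Lw+7(m+1)Q^2w.
\end{align*}
Let $a_n$ be defined as $a$, using only the walks contained in $B_n$. Then $a_n$ is finitely supported, $a_n\uparrow a$, $La_n=1$ on $B_n$, and $La_n\le0$ elsewhere. Since $L$ is symmetric and $(m+1)a_n\le1$,
\[ \sum_V(m+1)a_n\Theta\le\sum_Vw\,La_n+7\sum_VQ^2w\le8\sum_VQ^2w. \]
Letting $n\to\infty$ gives (\ref{outflow}).

Let $\rho(x)$ be the infimum of $\sum_{i<k}\omega(y_i)$ over the paths $x_0=y_0\sim\dots\sim y_k=x$. Then $\rho(y)\le\rho(x)+\omega(x)$ for $y\sim x$. Each set $\{\rho<\ell\}$ is finite. Otherwise there would be infinitely many paths of distinct vertices from $x_0$ with sum less than $\ell$, and K\"onig's lemma would give a ray with $\sum\omega(z_n)\le\ell$. Thus $\eta=(1-\rho/\ell)_+$ is finitely supported. As $\theta$ is antisymmetric,
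\[ \sum_V\eta\operatorname{div}\theta=\sum_x\sum_{y\sim x}\theta(x,y)_+\big(\eta(x)-\eta(y)\big)\le\frac1\ell\sum_V\omega\Theta. \]
When $\ell\to\infty$ the left side tends to $2$ and the right side to $0$, a contradiction.
\end{proof}

A ray meets all but finitely many spheres, so we obtain:

\begin{corollary}\label{spheres}
If $\sum_r1/M(r)=\infty$, then every solution which is bounded below satisfies $u_t=P_tu_0$.
\end{corollary}

For stochastic completeness one may replace $M(r)$ by $M_+(r)$, the largest number of neighbors which a vertex of $S_r$ has in $S_{r+1}$ \cite{Woj11, Hua11}. This is not possible here.

\begin{proposition}
There is a graph without the Widder property for which $M_+(r)=1$ for every $r\equiv2\pmod 3$.
\end{proposition}
\begin{proof}
Start with a ray $(z_n)$ and let $x_0=z_0$. For each $j\ge0$ take a complete graph on $N_j$ vertices, mark $2^j$ of them, and join every marked vertex to $z_{3j}$, $z_{3j+1}$ and $z_{3j+2}$. Only one edge leads from $S_{3j+2}$ to $S_{3j+3}$. On the ray let $v(z_0)=h(z_0)=1$ and
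\[ v(z_{n+1})=(m(z_n)+2)v(z_n)-v(z_{n-1}),\qquad h(z_{n+1})=m(z_n)h(z_n)-h(z_{n-1}), \]
where the values at $z_{-1}$ are $0$. Both sequences increase and do not depend on the $N_j$. On the ray, $v/h\le\prod_n(m(z_n)+2)/(m(z_n)-1)<\infty$.

Put $v=0$ off the ray, so that $\Delta v+2v\le0$. On the $j$th complete graph put $h=2^{-j}$ at the marked vertices and $h=1/(2^j+1)$ at the others. Then $\Delta h+h$ equals $h-1\ge0$ on the ray and $0$ at the unmarked vertices. It is positive at the marked vertices once $N_j$ is large enough. Lemma \ref{nonunique} now applies.
\end{proof}

\subsection{Trees}
On trees the condition of Theorem \ref{general} is exact.

\begin{theorem}\label{trees}
A tree has the Widder property if and only if $\sum_n\omega(z_n)=\infty$ for every ray $(z_n)$.
\end{theorem}

\begin{remark}
If $\sum_{y\sim x}1/m(y)$ is bounded, for example if neighbors have comparable valences, then $\omega$ is comparable to $1/m$ by (\ref{omega}). Such a tree has the Widder property if and only if $\sum1/m(z_n)=\infty$ along every ray.
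\end{remark}

\begin{proof}
Suppose that $\sum\omega(z_n)<\infty$ for some ray, and root the tree at $z_0$. We will construct positive solutions $v_\alpha$ of $\Delta v_\alpha+\alpha v_\alpha=0$, for $\alpha=1,2$, with $v_2\le Cv_1$. By Lemma \ref{nonunique} and Theorem \ref{general} this proves the theorem.

For a vertex $y$ off the ray let $\sum_z$ denote summation over the $m(y)-1$ children of $y$. Consider the equations
\[ F_\alpha(y)=\Big(m(y)+\alpha-\sum_zF_\alpha(z)\Big)^{-1}. \]
Iteration from $0$ gives an increasing sequence bounded by $1/2$. Its limit solves the equations and satisfies
\[ \frac1{m+2}\le F_2\le F_1\le\frac2{m+3}\le\frac12. \]
The difference $D=F_1-F_2$ satisfies
\begin{equation}\label{difference}
D(y)=F_1(y)F_2(y)\Big(1+\sum_zD(z)\Big),\qquad\text{and so}\qquad F_1^2\le2F_1F_2\le2D.
\end{equation}

We claim that $D\le Ca$ off the ray. Fix $y$, and let $q=m(y)+1$ and $\beta=q^{-1}\sum_zD(z)\le1/2$. By the Cauchy--Schwarz inequality, $s=q^{-1}\sum_zF_1(z)$ is at most $\min\{1/2,\sqrt{2\beta}\}$. Since $qF_1(y)=(1-s)^{-1}\le\min\{2,e^{2s}\}$, equation (\ref{difference}) gives
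\[ q^2D(y)\le\min\{4,e^{6\sqrt\beta}\}(1+q\beta). \]
Let $\Psi(t)=\epsilon te^{12\sqrt t}$, where $\epsilon=e^{-12}/68$. If $q\beta<16$, then $q^2\Psi(D(y))\le1$. If $q\beta\ge16$, then $q\ge32$ and $D(y)\le8\beta/q\le\beta/4$, so
\[ q^2\Psi(D(y))\le\epsilon e^{12\sqrt\beta}(1+q\beta)\le1+q\Psi(\beta). \]
As $\Psi$ is convex and $\Psi(0)=0$, Jensen's inequality gives $q\Psi(\beta)\le\sum_z\Psi(D(z))$. In both cases, therefore,
\[ q^2\Psi(D(y))\le1+\sum_z\Psi(D(z)),\qquad\text{whereas}\qquad q^2a(y)\ge1+\sum_za(z). \]
Subtracting, we see that the finite number $\sup(\Psi(D)-a)_+$ is at most a quarter of itself, and so vanishes. Hence $\epsilon D\le a$, as claimed.

Now let $c_\alpha(n)=m(z_n)+\alpha-\sum_yF_\alpha(y)$, where $y$ runs over the neighbors of $z_n$ off the ray. Then $c_\alpha(n)-1\ge(m(z_n)+1)/2\geq1$. With $v_\alpha(z_{-1})=0$ and $v_\alpha(z_0)=1$, define
\[ v_\alpha(z_{n+1})=c_\alpha(n)v_\alpha(z_n)-v_\alpha(z_{n-1}). \]
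For $y$ off the ray, with parent $x$, put $v_\alpha(y)=F_\alpha(y)v_\alpha(x)$. Then $\Delta v_\alpha+\alpha v_\alpha=0$ everywhere. By induction $v_\alpha(z_{n+1})/v_\alpha(z_n)$ lies between $c_\alpha(n)-1$ and $c_\alpha(n)$, so $v_\alpha>0$. The claim and (\ref{omega}) give
\[ \frac{c_2(n)}{c_1(n)-1}=1+\frac{2+\sum_yD(y)}{c_1(n)-1}\le1+C\omega(z_n). \]
Thus $v_2/v_1$ is bounded on the ray. It is bounded everywhere because $F_2\le F_1$.
\end{proof}

Given positive integers $k_n$, let $T(k)$ be the tree obtained from a ray $(z_n)$ by giving $z_n$ a further $k_n$ neighbors and attaching $k_n$ leaves to each of them. It is a half-line with finite branches, so it is recurrent and hence stochastically complete.

\begin{corollary}\label{example}
$T(k)$ has the Widder property if and only if $\sum1/k_n=\infty$.
\end{corollary}
\begin{proof}
Every ray eventually runs along $(z_n)$, and (\ref{omega}) gives $1/(k_n+3)\le\omega(z_n)\le3/k_n$.
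\end{proof}

For $k_n=\lceil(n+1)^{3/2}\rceil$ this tree has polynomial volume growth in the intrinsic metric with edge lengths $\max\{m(x),m(y)\}^{-1/2}$. So the criteria of \cite{Fol14, HKS20, GHHS26} do not extend to non-negative solutions.

\subsection{Model Trees and Lower Bounds}
We next allow solutions which are unbounded below. Let $M_0,M_1,\ldots$ be integers, all at least $3$, and let $H(r)\ge1$ be any sequence. Put
\[ \Phi_r(\xi)=\frac1{H(r)}\prod_{k<r}\Big(1+\frac{\xi^2}{M_k^2}\Big)^{1/2},\qquad\Phi=\sup_{r\ge0}\Phi_r, \]
and consider the condition
\begin{equation}\label{carleman}
\int_1^\infty\frac{\log\Phi(\xi)}{\xi^2}\,d\xi=\infty.
\end{equation}
Since $\int_0^\infty\log(1+\xi^2/M^2)\xi^{-2}d\xi=\pi/M$, this condition implies $\sum1/M_r=\infty$, and the two are equivalent when $H=1$.

\begin{theorem}\label{lower}
Let $M_r$ and $H$ be as above.
\begin{enumerate}
\item[1)] Suppose that (\ref{carleman}) holds and that $M(r)\le M_r$ on $G$. Then every solution with $\inf u_0>-\infty$ and $u(x,t)\ge-CH(r(x))$ satisfies $u_t=P_tu_0$.
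\item[2)] If (\ref{carleman}) fails, then the model tree with valence $M_r$ on $S_r$ carries a non-zero solution with $u_0=0$ and $|u(x,t)|\le H(r(x))$.
\end{enumerate}
\end{theorem}

\begin{remark}
For constant $M_r$, (\ref{carleman}) is the Denjoy--Carleman condition. The connection between uniqueness classes and quasi-analyticity, and the scheme of the proof below, go back to T\"acklind \cite{Tac36}. No upper bound on $u$ is assumed in 1), and neither sequence need be monotone.
\end{remark}

\begin{proof}
1) A suitable positive multiple $v$ of $\inf u_0-u$ satisfies $v\le0$ at time $0$ and $v\le H(r)$ on $S_r$. By Corollary \ref{spheres} it is enough to show that $v\le0$. Let $A_r(t)=\max_{S_r}v(\cdot,t)$. For $\lambda>0$ the function $\Pi(x)=\prod_{k<r(x)}(1+\lambda/M_k)$ satisfies $\Delta\Pi+\lambda\Pi\ge0$. So, by the maximum principle, for $r\le s$ and $b\ge0$,
\begin{equation}\label{barrier}
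A_s(t)\le be^{\lambda t}\text{ for all }t\quad\Longrightarrow\quad A_r(t)\le be^{\lambda t}\prod_{r\le k<s}\Big(1+\frac\lambda{M_k}\Big)^{-1}.
\end{equation}
Suppose that, for some $\xi>0$, $\Phi_s(\xi)$ does not tend to $0$ as $s\to\infty$. Since $\sum1/M_k=\infty$, we then have $\liminf_sH(s)\prod_{k<s}(1+2\xi/M_k)^{-1}=0$, and (\ref{barrier}) gives $v\le0$.

Otherwise, for each $j\ge0$ there is an $r_j$ with $\Phi(2^j)=\Phi_{r_j}(2^j)$. As $\Phi_r(2\xi)/\Phi_r(\xi)$ increases strictly with $r$, we have $r_j\le r_{j+1}$. Let $\gamma_j=\sum_{r_j\le k<r_{j+1}}(M_k+2^j)^{-1}$. Now
\[ 2^{-j}\log\frac{\Phi(2^{j+1})}{\Phi(2^j)}\le2^{-j}\log\frac{\Phi_{r_{j+1}}(2^{j+1})}{\Phi_{r_{j+1}}(2^j)}\le\frac32\sum_{k<r_{j+1}}\frac{2^j}{M_k^2+4^j}. \]
By (\ref{carleman}) the sum over $j$ of the left side diverges. Since $\sum_{j\ge i}2^j/(M^2+4^j)\le C/(M+2^i)$, it follows that $\sum\gamma_j=\infty$. In particular $r_j\to\infty$.

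Fix $n$, and let $\lambda_j=2^{j+2}$ and $t_j=\frac18\sum_{j\le i<n}\gamma_i$. We show by downward induction on $j\le n$ that
\[ A_{r_j}(t)\le H(r_j)\min\{1,e^{\lambda_j(t-t_j)}\}. \]
This is clear for $j=n$. If it holds for $j+1$, then $A_{r_{j+1}}(t)\le H(r_{j+1})e^{\lambda_j(t-t_{j+1})}$. The choice of $r_{j+1}$ gives $H(r_{j+1})\le H(r_j)\prod_{r_j\le k<r_{j+1}}(1+2^{j+1}/M_k)$. Hence, by (\ref{barrier}),
\[ A_{r_j}(t)\le H(r_j)e^{\lambda_j(t-t_{j+1})}\prod_{r_j\le k<r_{j+1}}\frac{M_k+2^{j+1}}{M_k+2^{j+2}}\le H(r_j)e^{\lambda_j(t-t_{j+1}-\gamma_j/8)}, \]
which completes the induction. Letting $n\to\infty$ gives $v\le0$ on every $S_{r_j}$, and so everywhere by (\ref{barrier}).

2) Let $\varphi_r(z)$ be the value on $S_r$ of the radial solution of $\Delta\varphi+z\varphi=0$ with $\varphi_0=1$. It is a polynomial of degree $r$ with $\varphi_r(0)=1$. Let $\nu_1,\dots,\nu_r$ be the Dirichlet eigenvalues of $\Delta$ on radial functions supported in $B_{r-1}$. They are simple and $\varphi_r(-\nu_i)=0$, so $\varphi_r(z)=\prod_i(1+z/\nu_i)$.

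On a tree of valence at least $3$ we have $\|df\|^2\ge\frac1{18}\sum mf^2$ for finitely supported $f$; this is the lower bound of \cite[Section 4.2]{Woj09} with $c=1/3$. By the min-max principle the numbers $18\nu_i$ dominate $M_0,\dots,M_{r-1}$ when both lists are put in increasing order. Therefore $|\varphi_r(i\xi)|\le H(r)\Phi(18\xi)$ for real $\xi$.

By \cite[Theorem XII]{PW34}, if $\Omega\in L^2(\mathbf R)$ is positive and $\int|\log\Omega|(1+\xi^2)^{-1}d\xi<\infty$, then there is an $F$ with $|F|=\Omega$ such that $f(t)=\int F(\xi)e^{i\xi t}d\xi$ vanishes for $t<0$. As (\ref{carleman}) fails, we may take $\Omega(\xi)=(1+\xi^2)^{-1}\Phi(18\xi)^{-1}$. This decays faster than any power, so $f$ is smooth. Then
\[ u(x,t)=\frac1\pi\int_{\mathbf R}F(\xi)\varphi_{r(x)}(i\xi)e^{i\xi t}\,d\xi=\frac1\pi\varphi_{r(x)}(\partial_t)f(t) \]
is a non-zero complex solution with $u_0=0$ and $|u|\le H(r(x))$. Its real or its imaginary part is as required.
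\end{proof}

\section{Volume Growth}
\subsection{General Graphs}
We now give criteria which involve no pointwise bound on the valence.

\begin{theorem}\label{volume}
$G$ has the Widder property if either of the following holds:
\begin{enumerate}
\item[1)] $\displaystyle\sum_{r=1}^\infty\frac{r^2}{|B_r|}=\infty$.
\item[2)] $\displaystyle\sum_{r=1}^\infty\Big(\frac r{|B_r|}\Big)^{1/2}=\infty$, and $B_r$ spans $O(r^2|B_r|)$ edges.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier result is the uniqueness of bounded solutions when $|B_r|\le Cr^3$ \cite{GHM12}. The condition on edges in 2) holds for trees, for planar graphs, and whenever $M(r)=O(r^2)$. The use of $\sqrt{gh}$ and of the level sets of $h/g$ in the proof is borrowed from the construction of optimal Hardy weights \cite{DFP14, KPP18}.
\end{remark}

\begin{proof}
Suppose that the property fails, and take $g,h,Q,\sigma,\theta$ from Lemma \ref{flow}. Let $E_r$ be the set of edges $[x,y]$ with $x\in S_r$ and $y\in S_{r+1}$. For an integer $R\ge1$ put
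\[ N=|B_{6R}|,\qquad\tau=\sum_{R<r(x)\le6R}Q^2gh. \]
In each of the ranges $R\le r<2R$ and $5R\le r<6R$, at least $R/2$ radii satisfy $|S_r|+|S_{r+1}|\le4N/R$, and hence $|E_r|\le4N^2/R^2$. Let $\eta$ be the radial function which rises from $0$ to $1$ in equal steps across these $E_r$ in the first range, and returns to $0$ in the same way in the second. With $I=N+\|d\eta\|^2$ we have
\begin{equation}\label{energy}
I\le N+16N^2/R^3,\qquad\text{and in case 2) also}\qquad I\le CN.
\end{equation}
The proof rests on the following estimate.

\begin{lemma}\label{annulus}
For all large $R$ we have $(R^3/I)^{1/2}\le C(\tau+R^{-1/2})$, with $C$ independent of $R$.
\end{lemma}

We take the lemma for granted and let $R$ run through the powers of $2$. The numbers $\tau$ are summable by part 1) of Lemma \ref{flow}, so $\sum_R(R^3/I)^{1/2}<\infty$. The first bound in (\ref{energy}) then gives $\sum_RR^3/|B_{6R}|<\infty$, and the second gives $\sum_R(R^3/|B_{6R}|)^{1/2}<\infty$. As $|B_r|$ increases with $r$, these contradict 1) and 2), respectively.
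\end{proof}

\begin{proof}[Proof of Lemma \ref{annulus}]
Let $\phi=\sqrt{gh}$, so that $g=\phi e^{-\sigma}$ and $h=\phi e^\sigma$. For an edge $[x,y]$ write $\delta=\sigma(y)-\sigma(x)$ and $J=\cosh\delta-1$. Then $\theta(x,y)=2\phi(x)\phi(y)\sinh\delta$. For $k\in\mathbf Z$ let
\[ \mu(x)=\sum_{y\sim x}\phi(y)J,\quad V_k=\{k\le\sigma<k+1\},\quad\kappa_k=\frac1{\cosh(\sigma-k)},\quad\psi_k=\kappa_k\phi. \]
We will use the annuli $A=\{2R\le r(x)\le5R\}$ and $A'=\{3R\le r(x)<4R\}$.

\smallskip
\emph{Step 1: Two supersolutions.} We claim that
\begin{equation}\label{super}
\Delta\phi+Q\phi\ge\mu,\qquad\Delta\psi_k+Q\psi_k\ge\tfrac17\mu\mathbf 1_{V_k}.
\end{equation}
A non-negative linear combination $\ell$ of $g$ and $h$ satisfies $\Delta\ell+Q\ell\ge0$. So any function $\psi$ with $\psi(x)=\ell(x)$ satisfies
\[ \Delta\psi(x)+Q(x)\psi(x)\ge\sum_{y\sim x}\big(\ell(y)-\psi(y)\big). \]
For $\psi=\phi$ take $\ell=\phi\cosh(\sigma-\sigma(x))$, which gives the first inequality. For $\psi=\psi_k$ put $s=\sigma(x)-k$ and take $\ell=\phi\cosh(s-\sigma+\sigma(x))/\cosh^2s$. From $\cosh(s-\delta)\cosh(s+\delta)=\cosh^2s+\sinh^2\delta$ we get
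\[ \ell(y)-\psi_k(y)=\frac{\phi(y)\sinh^2\delta}{\cosh^2s\,\cosh(s+\delta)}\ge0. \]
If $0\le s<1$ the denominator is at most $7\cosh\delta$. Since $\sinh^2\delta\ge J\cosh\delta$, the second inequality follows.

\smallskip
\emph{Step 2: An energy estimate.} Let $f=\phi+\sqrt{\tau/N}$. Then
\begin{equation}\label{norms}
\sum_Af^2\le4\tau,\qquad\sum_Af\le2\sqrt{N\tau},\qquad\sum_V\eta^2Q\phi\le\sqrt{N\tau}.
\end{equation}
Multiply the first inequality in (\ref{super}) by $\eta^2/f$ and sum over $V$. Green's theorem and Picone's identity $df\cdot d(\eta^2/f)=(d\eta)^2-f(x)f(y)\,(d(\eta/f))^2$ give
\[ \sum_V\frac{\eta^2\mu}f+\sum_{\text{edges}}f(x)f(y)\big(d(\eta/f)\big)^2\le\|d\eta\|^2+\sum_V\frac{\eta^2Q\phi}f\le I. \]
Since $\eta=1$ on $A$, this implies
\begin{equation}\label{K}
\sum_{\text{edges in }A}K\le I,\qquad\text{where}\quad K=\frac{(d\phi)^2}{f(x)f(y)}+J\Big(\frac{\phi(x)}{f(y)}+\frac{\phi(y)}{f(x)}\Big).
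\end{equation}

\smallskip
\emph{Step 3: The flow across spheres.} By part 2) of Lemma \ref{flow}, $\sum_{E_r}\theta=\sum_{B_r}\operatorname{div}\theta\ge1$ for large $r$. Since $|\sinh\delta|\le J+\sqrt{2J}$,
\[ 1\le2\sum_{S_r}\phi\mu+3X_r,\qquad\text{where}\quad X_r=\sum_{E_r}\phi(x)\phi(y)\sqrt J. \]
It follows that $1\le C(\sum_{S_r}\phi\mu+X_r^{2/3})$. If $\phi(x)\ge\phi(y)$, then $\phi(x)^2\phi(y)^2\le f(x)^2f(y)\phi(x)$. By symmetry, $\phi(x)\phi(y)\sqrt J\le f(x)f(y)\sqrt K$ on every edge. As $G$ has no multiple edges, the Cauchy--Schwarz inequality gives
\[ X_r^2\le\Big(\sum_{E_r}K\Big)\Big(\sum_{S_r}f^2\Big)\Big(\sum_{S_{r+1}}f^2\Big). \]
Sum over $3R\le r<4R$ and apply H\"older's inequality with (\ref{norms}) and (\ref{K}). The result is
\begin{equation}\label{split}
R\le C\Big(\tau^{2/3}I^{1/3}+\sum_kY_k\Big),\qquad\text{where}\quad Y_k=\sum_{A'\cap V_k}\phi\mu.
\end{equation}

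\smallskip
\emph{Step 4: Two bounds on $Y_k$.} We have
\[ 2\phi(x)\phi(y)J=|\theta(x,y)|\tanh(|\delta|/2)\le|\theta(x,y)|\min\{1,|\delta|\}. \]
Integrate part 3) of Lemma \ref{flow} over $s\in[k-1,k+2]$. An edge with an endpoint in $V_k$ is counted for a set of $s$ of measure at least $\min\{1,|\delta|\}$, and it occurs at most twice in $Y_k$. Therefore
\begin{equation}\label{first}
Y_k\le3C_0.
\end{equation}

For the second bound let
\[ \tau_k=\sum_{A'\cap V_k}\phi^2,\qquad b_k=\sum_AQ\psi_k,\qquad Z_{k,r}=\sum_{E_r}|d\psi_k|. \]
Let $Z_k$ be the minimum of $Z_{k,r_1}+Z_{k,r_2}$ over $2R\le r_1<3R$ and $4R\le r_2<5R$. For the minimizing radii, sum the second inequality in (\ref{super}) over $r_1<r(x)\le r_2$. Since $\phi\le\sqrt{\tau_k}$ on $A'\cap V_k$, we obtain
\begin{equation}\label{second}
Y_k\le7\sqrt{\tau_k}\,(b_k+Z_k).
\end{equation}

\smallskip
\emph{Step 5: Summation over $k$.} We have $\sum_k\kappa_k\le\sum_k\kappa_k^{1/2}\le C$ pointwise. Hence $\sum_kb_k\le C\sqrt{N\tau}$ by (\ref{norms}). Also $\sum_k\tau_k\le\tau$.

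To estimate $Z_k$, note that $\varrho=\kappa_k(x)/\kappa_k(y)$ satisfies $|\log\varrho|\le|\delta|$. Thus
\[ |\varrho^{1/2}-1|+|\varrho^{-1/2}-1|=|\varrho^{1/2}-\varrho^{-1/2}|\le\sqrt{2J}, \]
and so
\begin{align*}
\frac{(d\psi_k)^2}{\kappa_k(x)\kappa_k(y)}&=\big(\phi(x)\varrho^{1/2}-\phi(y)\varrho^{-1/2}\big)^2\\
&\le2(d\phi)^2+4J\max\{\phi(x),\phi(y)\}^2\le4f(x)f(y)K.
\end{align*}
As in Step 3, the Cauchy--Schwarz inequality gives
\[ Z_{k,r}^2\le4\Big(\sum_{[x,y]\in E_r}\kappa_k(x)^{1/2}K\Big)\Big(\sum_{S_r}\kappa_k^{1/2}f\Big)\Big(\sum_{S_{r+1}}\kappa_kf\Big). \]
Summed over $k\in\mathbf Z$ and $2R\le r<5R$, the three factors are at most $CI$, $C\sqrt{N\tau}$ and $C\sqrt{N\tau}$. By H\"older's inequality,
\[ \sum_kZ_k^{2/3}\le\frac1R\sum_k\sum_{2R\le r<5R}Z_{k,r}^{2/3}\le\frac CR(IN\tau)^{1/3}. \]
Now $\min\{1,s+t\}\le s^{2/3}+t^{1/2}$ for $s,t\ge0$. So (\ref{first}) and (\ref{second}) give
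\[ Y_k\le C\big(\tau_k^{1/3}b_k^{2/3}+\tau_k^{1/4}Z_k^{1/2}\big). \]
Applying H\"older's inequality once more,
\[ \sum_kY_k\le C\big(\tau^{2/3}N^{1/3}+\tau^{1/2}(IN)^{1/4}R^{-3/4}\big). \]
Insert this into (\ref{split}) and use $N\le I$. We find that either $R^3/I\le C\tau^2$ or $R^3/I\le C\tau R^{-1/2}$. Each alternative implies the lemma.
\end{proof}

\subsection{Optimality}
An \emph{anti-tree} is a graph whose edges are exactly the pairs of vertices in consecutive spheres. It is stochastically complete if and only if $\sum|B_r|/(|S_r||S_{r+1}|)=\infty$ \cite{Woj11}.

\begin{proposition}\label{optimal}
Let $W(r)$, $r\ge1$, be positive and non-decreasing.
\begin{enumerate}
\item[1)] If $\sum r^2/W(r)<\infty$, then there is a graph with $|B_r|\le CW(r)$ which does not have the Widder property.
\item[2)] Suppose that $\sum(r/W(r))^{1/2}<\infty$, and let $M_r\ge3$ be non-decreasing integers with $\sum1/M_r<\infty$. Then there is a stochastically complete tree with $|B_r|\le CW(r)$ and $M(r)\le M_r$ which does not have the Widder property.
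\end{enumerate}
\end{proposition}
\begin{proof}
In both cases $W(r)/r\to\infty$, so $w_n=\inf_{r\ge n}W(r)/r$ is positive and non-decreasing. For $n\ge2^j$ we have $1/w_n\le\sup_{i\ge j}2^{i+1}/W(2^i)$. Summation over dyadic blocks gives
\[ \sum_n\frac n{w_n}\le C\sum_i\frac{8^i}{W(2^i)},\qquad\sum_n\frac1{\sqrt{w_n}}\le C\sum_i\Big(\frac{8^i}{W(2^i)}\Big)^{1/2}. \]
The first sum is finite in case 1), and the second in case 2).

For 1) take the anti-tree with $|S_n|=\lceil w_n\rceil$ for $n\ge1$. Then $|B_r|\le(r+1)|S_r|\le CW(r)$, and the criterion above shows that it is stochastically incomplete.

For 2) take $T(k)$ with $x_0=z_0$, $k_0=1$ and $k_n=\min\{M_n-2,\lceil\sqrt{w_n}\,\rceil\}$. Then $M(r)\le k_r+2\le M_r$ and $|B_r|\le3(r+1)k_r^2\le CW(r)$. Since $\sum1/k_n<\infty$, Corollary \ref{example} applies.
\end{proof}

\begin{remark}
Theorem \ref{trees} does not extend to all graphs. The anti-tree with $|S_r|=(r+1)^2$ has the Widder property by Theorem \ref{volume}, although $\omega\le C/m$ is summable along its geodesic rays. We do not have a geometric condition which is necessary and sufficient on every graph.
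\end{remark}

\begin{thebibliography}{99}
\bibitem{BMP25} S. Biagi, G. Meglioli and F. Punzo, \emph{Phragm\`en-Lindel\"of type theorems for parabolic equations on infinite graphs}, arXiv:2504.08407.
\bibitem{BKSW26} D. Bianchi, M. Keller, A. G. Setti and R. K. Wojciechowski, \emph{On the accretivity and m-accretivity of Laplacians and porous medium-type operators on graphs}, arXiv:2607.09625.
\bibitem{DFP14} B. Devyver, M. Fraas and Y. Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. \textbf{266} (2014), 4422--4489.
\bibitem{Fol14} M. Folz, \emph{Volume growth and stochastic completeness of graphs}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2089--2119.
\bibitem{GHM12} A. Grigor'yan, X. Huang and J. Masamune, \emph{On stochastic completeness of jump processes}, Math. Z. \textbf{271} (2012), 1211--1239.
\bibitem{GHHS26} Q. Gu, L. Hao, X. Huang and Y. Sun, \emph{Flow decomposition and stochastic completeness of weighted graphs}, arXiv:2609.26138.
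\bibitem{HH20} F. Han and B. Hua, \emph{Uniqueness class of solutions to a class of linear evolution equations}, arXiv:2009.12793.
\bibitem{Hua11} X. Huang, \emph{Stochastic incompleteness for graphs and weak Omori-Yau maximum principle}, J. Math. Anal. Appl. \textbf{379} (2011), 764--782.
\bibitem{Hua12} X. Huang, \emph{On uniqueness class for a heat equation on graphs}, J. Math. Anal. Appl. \textbf{393} (2012), 377--388.
\bibitem{HKS20} X. Huang, M. Keller and M. Schmidt, \emph{On the uniqueness class, stochastic completeness and volume growth for graphs}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8861--8884.
\bibitem{IM01} K. Ishige and M. Murata, \emph{Uniqueness of nonnegative solutions of the Cauchy problem for parabolic equations on manifolds or domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{30} (2001), 171--223.
\bibitem{KPP18} M. Keller, Y. Pinchover and F. Pogorzelski, \emph{Optimal Hardy inequalities for Schr\"odinger operators on graphs}, Comm. Math. Phys. \textbf{358} (2018), 767--790.
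\bibitem{Mur11} M. Murata, \emph{Nonnegative solutions of the heat equation on rotationally symmetric Riemannian manifolds and semismall perturbations}, Rev. Mat. Iberoam. \textbf{27} (2011), 885--907.
\bibitem{PW34} R. E. A. C. Paley and N. Wiener, \emph{Fourier transforms in the complex domain}, Amer. Math. Soc. Colloq. Publ. \textbf{19}, 1934.
\bibitem{Tac36} S. T\"acklind, \emph{Sur les classes quasianalytiques des solutions des \'equations aux d\'eriv\'ees partielles du type parabolique}, Nova Acta Soc. Sci. Upsal. (4) \textbf{10} (1936), 1--57.
\bibitem{Wid44} D. V. Widder, \emph{Positive temperatures on an infinite rod}, Trans. Amer. Math. Soc. \textbf{55} (1944), 85--95.
\bibitem{Woj09} R. K. Wojciechowski, \emph{Heat kernel and essential spectrum of infinite graphs}, Indiana Univ. Math. J. \textbf{58} (2009), 1419--1441.
\bibitem{Woj11} R. K. Wojciechowski, \emph{Stochastically incomplete manifolds and graphs}, in: Random walks, boundaries and spectra, Progr. Probab. \textbf{64}, Birkh\"auser, 2011, 163--179.
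\end{thebibliography}

\end{document}
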